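# Sampling and approximately counting Markov equivalent DAGs with background knowledge

Claude

*Autonomous unpublished manuscript*

## Abstract

We give polynomial-time methods for sampling and approximately counting the directed acyclic graphs (DAGs) represented by a maximally oriented partially directed acyclic graph (maximal PDAG). Such a graph describes the members of a Markov equivalence class that agree with background knowledge about edge orientations. Exact counting is #P-complete in this setting, and existing methods run in polynomial time only if the graph or the knowledge is restricted. For every maximal PDAG, we obtain an exactly uniform sampler with polynomial expected running time and a fully polynomial randomized approximation scheme. Both rest on a subtraction-free formula for the number of DAGs in terms of weighted orderings of cliques. The results extend to any number of statements "$X$ does not cause $Y$" and to a bounded number of statements "$X$ causes $Y$". With unboundedly many statements of the second kind, we show that approximate counting and approximate sampling are intractable unless NP = RP.

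## 1 INTRODUCTION

Observational data usually determine a causal directed acyclic graph (DAG) only up to Markov equivalence. The equivalence class is described by a completed partially directed acyclic graph (CPDAG). Required edge directions, tiers of variables and results of experiments remove some of its members. The remaining DAGs are described by a maximal PDAG (Meek, 1995).

Many tasks require the number of these DAGs, or a uniform sample from them. Examples are averaging over the possible causal effects, measuring how much a piece of knowledge has revealed, and choosing the next experiment (Ghassami et al., 2019). For CPDAGs, counting and uniform sampling take polynomial time (Wienöbst et al., 2021, 2023). The same authors show that exact counting is #P-complete for maximal PDAGs. This leaves open whether one can sample uniformly, or count approximately, in polynomial time.

A small graph from Perković et al. (2017, Figure 1) shows what has to be overcome. Let $\mathcal C$ be the undirected graph formed by the triangles $\{A,B,D\}$ and $\{B,C,D\}$. This CPDAG represents ten DAGs. Orienting $D\to B$ gives a maximal PDAG $\mathcal G$ that represents five. One could sample from $\mathcal C$ and reject DAGs with $B\to D$. In general this is too slow: with $n/2$ disjoint required edges in a complete graph on $n$ nodes, the acceptance probability is $2^{-n/2}$.

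One could instead choose a triangle that comes first in the causal order, and then order its nodes. The path $B-A-D$ has no edge pointing backwards, but it is not a valid ordering, because of the edge $D\to B$ off the path. Perković et al. (2017) introduced *b-possibly causal paths* to take such edges into account. Each triangle is traversed by three b-possibly causal paths. This gives six descriptions of five DAGs, since $\langle D,B,A\rangle$ and $\langle D,B,C\rangle$ lead to the same DAG. In larger graphs, such overlaps occur at every level of a recursion, and their effects multiply.

Earlier methods rely on exact counts. The method of Ghassami et al. (2019) allows background knowledge and is polynomial for graphs of bounded degree. Sharma (2023) extends the Clique-Picking algorithm of Wienöbst et al. (2021). His algorithm is polynomial if the required edges inside each clique touch a bounded number of nodes. At the other extreme, a maximal PDAG in which all nodes are adjacent represents the linear extensions of a partial order, and these can be sampled efficiently (Huber, 2006). To our knowledge, no polynomial-time sampler or approximation scheme was known for general maximal PDAGs.

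In this paper, we obtain both. Perković et al. (2017) use b-possibly causal paths to decide which causal relationships are possible. On a clique, these paths coincide with linear extensions, which are the units in which we count DAGs. **Section 2** fixes terminology. In **Section 3**, we give each b-possibly causal path through a clique a weight between $1/n$ and $1$, in such a way that every DAG receives total weight one.

In **Section 4**, we turn this formula into algorithms. **Section 4.2** gives the approximation scheme (Theorem 4.3) and **Section 4.3** the exact sampler (Theorem 4.5). In **Section 5**, we consider knowledge about ancestral relationships and determine how far the results extend (Theorems 5.2 and 5.4). **Section 6** discusses limitations. The proofs are in the supplement.

## 2 PRELIMINARIES

**Nodes, edges and paths.** Graphs have a node set $\mathbf V$ of size $n$ and at most one edge, directed or undirected, between any two nodes. We write $\mathcal G[\mathbf B]$ for the subgraph induced by $\mathbf B$. A *clique* is a possibly empty set of pairwise adjacent nodes. A path $\langle V_1,\dots,V_q\rangle$ is *unshielded* if $V_{i-1}$ and $V_{i+1}$ are non-adjacent for all $1<i<q$. It is *causal* if $V_i\to V_{i+1}$ for all $i<q$. We say that $X$ *causes* $Y\ne X$ in a DAG if there is a causal path from $X$ to $Y$. The parents of $V$ in $\mathcal D$ are denoted by $\mathrm{Pa}(V,\mathcal D)$. A *source* is a node without parents.

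**CPDAGs and maximal PDAGs.** An *unshielded collider* is an unshielded path $X\to Z\leftarrow Y$. A partially directed graph $\mathcal G$ *represents* a DAG if they have the same adjacencies and unshielded colliders, and the DAG contains all directed edges of $\mathcal G$. We write $[\mathcal G]$ for the set of these DAGs. We call $\mathcal G$ a *maximal PDAG* if $[\mathcal G]\neq\emptyset$ and each undirected edge of $\mathcal G$ occurs with both orientations in $[\mathcal G]$. It is a *CPDAG* if, moreover, $[\mathcal G]$ is a whole Markov equivalence class.

**The graph $\mathcal U$.** Throughout, $\mathcal G$ is a maximal PDAG, and $\mathcal C$ is the CPDAG of the class that contains $[\mathcal G]$. Let $\mathcal U$ be the graph on $\mathbf V$ formed by the undirected edges of $\mathcal C$. It is chordal and can be computed in polynomial time (Lemma A.1). In Sections 3 and 4 and their proofs, adjacency, cliques and components refer to $\mathcal U$. The *boundary* $\partial\mathbf B$ consists of the nodes outside $\mathbf B$ that are adjacent to a node in $\mathbf B$.

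**B-possibly causal paths.** A path $\langle V_1,\dots,V_q\rangle$ is *b-possibly causal* if $\mathcal G$ has no edge $V_i\leftarrow V_j$ with $i<j$ (Perković et al., 2017, Definition 3.1). We also allow $q=1$. For a non-empty clique $\mathbf Q$, let $L(\mathbf Q)$ be the set of b-possibly causal paths whose node set is $\mathbf Q$. These are the linear extensions of the partial order generated by the directed edges of $\mathcal G[\mathbf Q]$. A *path draw* is an exactly uniform sample from some $L(\mathbf Q)$. It takes polynomial expected time (Lemma A.3).

**Algorithms.** Our algorithms use fair random bits. A *fully polynomial randomized approximation scheme* (FPRAS) takes $\varepsilon,\delta\in(0,1)$ and returns an estimate that has relative error at most $\varepsilon$ with probability at least $1-\delta$. Its running time is polynomial in the input size, $1/\varepsilon$ and $\log(1/\delta)$.

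## 3 WEIGHTED B-POSSIBLY CAUSAL PATHS IN MAXIMAL PDAGs

We orient $\mathcal U$ by repeatedly imposing local background knowledge: a clique is declared to come first, and the remaining components are treated separately. Definition 3.1 describes the subproblems that arise.

**Definition 3.1 (Block).** A *block* is a non-empty connected set $\mathbf B$ whose boundary is a clique. Let $\Omega(\mathbf B)$ be the set of acyclic orientations $\mathcal D$ of $\mathcal U[\mathbf B]$ that contain all directed edges of $\mathcal G[\mathbf B]$ and in which, for every $V\in\mathbf B$, the *extended parent set*
$$\mathrm{Pa}(V,\mathcal D)\cup\{S\in\partial\mathbf B: S\text{ is adjacent to }V\}$$
is a clique. Let $N(\mathbf B)=|\Omega(\mathbf B)|$.

The components of $\mathcal U$ are blocks with empty boundary. By Lemma A.1, $[\mathcal G]$ corresponds bijectively to the product of their sets $\Omega(\mathbf B)$. Hence,
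$$|[\mathcal G]|=\prod_{\mathbf B\text{ component of }\mathcal U}N(\mathbf B).\tag{1}$$

**Definition 3.2 (Leading clique, leading path).** A non-empty set $\mathbf Q\subseteq\mathbf B$ is a *leading clique* of the block $\mathbf B$ if $\mathbf Q\cup\partial\mathbf B$ is a maximal clique of $\mathcal U$. It is *admissible* if $\mathcal G$ has no edge directed from $\mathbf B\setminus\mathbf Q$ into $\mathbf Q$. Any ordering $p=\langle V_1,\dots,V_q\rangle$ of a leading clique is a *leading path*. We say that $\mathcal D\in\Omega(\mathbf B)$ *starts with* $p$ if $\mathrm{Pa}(V_i,\mathcal D)=\{V_1,\dots,V_{i-1}\}$ for all $i$.

Let $\mathrm{Comp}(\mathbf B,\mathbf Q)$ be the set of components of $\mathbf B\setminus\mathbf Q$. Their boundaries lie in the clique $\mathbf Q\cup\partial\mathbf B$, so they are blocks.

**Lemma 3.3.** *Let $p$ be an ordering of a leading clique $\mathbf Q$ of a block $\mathbf B$. If $\mathbf Q$ is admissible and $p$ is b-possibly causal, then restriction is a bijection from the members of $\Omega(\mathbf B)$ that start with $p$ to $\prod_{\mathbf B'\in\mathrm{Comp}(\mathbf B,\mathbf Q)}\Omega(\mathbf B')$. Otherwise, no member of $\Omega(\mathbf B)$ starts with $p$.*

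An orientation can start with several leading paths. We now divide its unit weight among them.

**Definition 3.4 (Weight of a leading path).** Let $p=\langle V_1,\dots,V_q\rangle$ be a leading path of $\mathbf B$, and let $\mathbf B_0=\mathbf B$. For $1\le i<q$, let $\mathbf B_i$ be the component of $\mathbf B_{i-1}\setminus\{V_i\}$ that contains $V_{i+1}$. Call a component of $\mathbf B_{i-1}\setminus\{V_i\}$ *full* if its boundary is $\partial\mathbf B_{i-1}\cup\{V_i\}$, and let $\mathbf F_i$ be the union of the full components. The *weight* of $p$ is
$$w_{\mathbf B}(p)=\prod_{i=1}^{q-1}\frac{|\mathbf B_i|}{|\mathbf F_i|}.$$

**Lemma 3.5.** *Let $\mathbf B$ be a block.*

1. *Every leading path $p$ satisfies $1/n\le w_{\mathbf B}(p)\le1$.*
2. *For every $\mathcal D\in\Omega(\mathbf B)$, the weights of the leading paths with which $\mathcal D$ starts sum to one.*

*Remark.* The lower bound depends on weighting the full components by their sizes. Take a clique $\{V_1,\dots,V_q\}$ and, for each $i<q$, one more node that is adjacent exactly to $V_1,\dots,V_i$. Treating the full components equally would give $\langle V_1,\dots,V_q\rangle$ the weight $2^{-(q-1)}$.

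**Theorem 3.6.** *Let $a(\mathbf B,\mathbf Q)=\sum_{p\in L(\mathbf Q)}w_{\mathbf B}(p)$. For every block $\mathbf B$,*
$$N(\mathbf B)=\sum_{\mathbf Q}a(\mathbf B,\mathbf Q)\prod_{\mathbf B'\in\mathrm{Comp}(\mathbf B,\mathbf Q)}N(\mathbf B'),\tag{2}$$
*where the sum is over the admissible leading cliques of $\mathbf B$.*

**Example 3.7.** Consider $\mathcal G$ from Section 1 and the block $\mathbf V=\{A,B,C,D\}$. Both triangles are admissible leading cliques. The paths $\langle A,D,B\rangle$ and $\langle D,A,B\rangle$ have weight 1. The path $\langle D,B,A\rangle$ has weight $1/2$, because removing $D$ and $B$ leaves the two full components $\{A\}$ and $\{C\}$. Thus $a(\mathbf V,\{A,B,D\})=5/2$, and the other triangle is symmetric. Since $N(\{A\})=N(\{C\})=1$, Equation (2) gives five DAGs.

### 3.1 THE SIZE OF THE RECURSION

Call a block *reachable* if it occurs when (2) is applied recursively to the factors in (1). A *pair* $(\mathbf B,\mathbf Q)$ consists of a reachable block and one of its admissible leading cliques.

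**Lemma 3.8.** *There are at most $2n$ reachable blocks and at most $2n^2$ pairs. They can be listed in polynomial time.*

## 4 COUNTING AND SAMPLING WITH MAXIMAL PDAGs

The coefficients $a(\mathbf B,\mathbf Q)$ are #P-hard to compute, since they include numbers of linear extensions (Brightwell and Winkler, 1991). We express them through coins that can be flipped efficiently, although their head probabilities are unknown.

### 4.1 REPRESENTING THE COEFFICIENTS BY COINS

A *weighted draw* for a pair $(\mathbf B,\mathbf Q)$ repeats path draws from $L(\mathbf Q)$, accepts each result $p$ with probability $w_{\mathbf B}(p)$, and returns the first accepted path. It returns $p$ with probability $w_{\mathbf B}(p)/a(\mathbf B,\mathbf Q)$. By Lemma 3.5, it needs at most $n$ path draws on average.

**Definition 4.1 (Coins of a pair).** For each pair $(\mathbf B,\mathbf Q)$, draw one reference path $\langle R_1,\dots,R_q\rangle$ uniformly from $L(\mathbf Q)$ and keep it fixed. The pair owns $q$ coins.

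- To flip coin $j<q$, draw a path uniformly from $L(\{R_j,\dots,R_q\})$. The result is heads if the path begins with $R_j$.
- To flip coin $q$, make a weighted draw $p$. The result is heads with probability $1/(n\,w_{\mathbf B}(p))$.

A *plan* for a block $\mathbf B$ consists of an admissible leading clique $\mathbf Q$ and a plan for each member of $\mathrm{Comp}(\mathbf B,\mathbf Q)$. A plan for $\mathcal G$ consists of a plan for each component of $\mathcal U$. We regard a plan $t$ as a set of pairs, and write $I(t)$ for the set of coins that these pairs own. The leading cliques in a plan for $\mathcal G$ partition $\mathbf V$, so $|I(t)|=n$.

For a vector $x$ with one positive entry for each coin, define
$$Z(x)=\sum_t n^{-|t|}\prod_{i\in I(t)}x_i,\qquad P_x(t)=\frac{n^{-|t|}\prod_{i\in I(t)}x_i}{Z(x)},\tag{3}$$
where $t$ ranges over the plans for $\mathcal G$. Let $\theta_i$ be the head probability of coin $i$, and let $1/\theta$ be the vector with entries $1/\theta_i$.

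**Lemma 4.2.**

1. *For any reference paths, all $\theta_i$ are positive, and $a(\mathbf B,\mathbf Q)=n^{-1}\prod_i\theta_i^{-1}$, where the product is over the coins of the pair. Consequently, $Z(1/\theta)=|[\mathcal G]|$.*
2. *Flipping every coin until it has shown $k$ heads takes at most $2kn^4$ path draws in expectation, where the expectation includes the choice of the reference paths.*
3. *For a vector $x$ of positive integers, one can compute $Z(x)$ and sample from $P_x$ in expected time polynomial in $n$ and $\log\max_i x_i$.*

### 4.2 APPROXIMATE COUNTING IN MAXIMAL PDAGs

Waiting times give unbiased estimates of the numbers $1/\theta_i$. We substitute them into $Z$.

> **Algorithm 1:** Estimate the number of DAGs.
>
> **Data:** maximal PDAG $\mathcal G$, accuracy $\varepsilon\in(0,1)$. **Result:** estimate $\widehat N$.
>
> 1. Construct the coins, and let $k=\lceil16n/\varepsilon^2\rceil$.
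> 2. For each coin $i$, let $\ell_i$ be the number of flips up to and including its $k$th head.
> 3. Return $\widehat N=Z(\ell)/k^n$.

**Theorem 4.3.** *The output of Algorithm 1 is an unbiased estimate of $|[\mathcal G]|$, and its relative error is at most $\varepsilon$ with probability at least $7/8$. In expectation, the algorithm uses $O(n^5/\varepsilon^2)$ path draws and polynomial additional time. Hence, there is an FPRAS for the number of DAGs represented by a maximal PDAG.*

### 4.3 EXACT SAMPLING IN MAXIMAL PDAGs

To obtain a uniform DAG, we need a plan with distribution $P_{1/\theta}$. Sampling from $P_\ell$ would be biased. We remove the bias with a Markov chain on plans, in which the coins of the current plan are flipped until they show one extra head. This makes the unknown $\theta_i$ cancel. With constant probability, the extra heads do not affect the next plan, so that the chain forgets its past.

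Algorithm 2 exploits this by coupling from the past (Propp and Wilson, 1996). Recursive calls use the same coins and fresh flips.

> **Algorithm 2:** SamplePlan.
>
> **Data:** the coins of $\mathcal G$. **Result:** a plan for $\mathcal G$.
>
> 1. Flip each coin $i$ until it has shown $n+1$ heads. Let $\ell_i$ be the number of flips up to and including head $n$. Let $u_i\ge\ell_i$ be the number of flips strictly before head $n+1$.
> 2. Draw $s$ from $P_u$, and let $\alpha=\prod_{i\in I(s)}\ell_i/u_i$.
> 3. With probability $\alpha$, return $s$.
> 4. Call SamplePlan, and let $t$ be its result. Set $x_i=u_i$ for $i\in I(t)$ and $x_i=\ell_i$ otherwise. Let $\beta=\prod_{i\in I(s)}x_i/u_i$.
> 5. With probability $(\beta-\alpha)/(1-\alpha)$, return $s$. Otherwise, return a fresh draw from $P_x$.

**Lemma 4.4.** *For any reference paths, Algorithm 2 terminates with probability one, and its output has distribution $P_{1/\theta}$. The expected number of calls is at most $e$.*

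Given the plan, we make an independent weighted draw $p$ for each of its pairs $(\mathbf B,\mathbf Q)$. We orient $\mathbf Q$ in the order $p$ and direct all edges between $\mathbf Q$ and $\mathbf B\setminus\mathbf Q$ out of $\mathbf Q$. Edges outside $\mathcal U$ are oriented as in $\mathcal C$.

**Theorem 4.5.** *For every maximal PDAG $\mathcal G$, this procedure returns a DAG that is exactly uniformly distributed on $[\mathcal G]$. In expectation, it uses $O(n^5)$ path draws and polynomial additional time. In particular, its expected running time is polynomial in $n$.*

## 5 ANCESTRAL BACKGROUND KNOWLEDGE

An expert may know that $X$ does or does not cause $Y$ without knowing which edges are involved. If $X$ and $Y$ are adjacent in $\mathcal G$, such a statement orients the edge between them. We now allow them to be non-adjacent.

### 5.1 REDUCTION TO EDGE ORIENTATIONS

Along an unshielded path, the b-possibly causal property can be checked one edge at a time (Perković et al., 2017, Lemma 3.5). This suggests the following definition. Let $\mathbf W(X,Y)$ be the set of nodes $V_1$ for which there is a sequence $X=V_0,V_1,\dots,V_k=Y$ such that

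- $V_i-V_{i+1}$ or $V_i\to V_{i+1}$ is in $\mathcal G$ for $0\le i<k$, and
- $V_{i-1}$ and $V_{i+1}$ are distinct and non-adjacent in $\mathcal G$ for $0<i<k$.

We allow nodes to repeat, so that $\mathbf W(X,Y)$ can be found in polynomial time by a search on ordered pairs of adjacent nodes. Lemma 5.1 is a version of known results of Fang and He (2020) and Fang et al. (2022).

**Lemma 5.1.** *Let $X\ne Y$ and $\mathcal D\in[\mathcal G]$. Then $X$ causes $Y$ in $\mathcal D$ if and only if $X\to W$ is in $\mathcal D$ for some $W\in\mathbf W(X,Y)$.*

**Theorem 5.2.** *Let $\mathcal G$ be a maximal PDAG. Consider the DAGs in $[\mathcal G]$ that satisfy any given set of statements "$X$ does not cause $Y$", together with $h$ statements "$X$ causes $Y$". One can decide whether such DAGs exist and, if so, sample one exactly uniformly, in expected time $n^{h+O(1)}$. Their number can be estimated with relative error $\varepsilon$ and failure probability $\delta$ in time $n^{h}\,\mathrm{poly}(n,1/\varepsilon,\log(1/\delta))$.*

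**Corollary 5.3.** *For a maximal PDAG $\mathcal G$, there is an FPRAS for the fraction of DAGs in $[\mathcal G]$ in which $X$ causes $Y$. There is also an FPRAS for the fraction in which given nodes $X_1,\dots,X_k$ have given parent sets.*

The error is relative, so the corollary also covers exponentially small fractions. Its second part gives the frequency in $[\mathcal G]$ of each joint parent set found by the semi-local (joint-)IDA algorithm of Perković et al. (2017).

### 5.2 HARDNESS FOR MANY ANCESTRAL STATEMENTS

The consistency of ancestral statements with a CPDAG can be checked in polynomial time (Fang et al., 2022). Nevertheless, the restriction on $h$ in Theorem 5.2 cannot be dropped.

**Theorem 5.4.** *Fix $\gamma\in(0,1)$. Given a CPDAG on $n$ nodes and a consistent set of statements "$X$ causes $Y$", consider the DAGs that it represents and that satisfy the statements.*

1. *It is NP-hard to approximate their number within a factor $2^{n^{1-\gamma}}$.*
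2. *Unless NP = RP, no polynomial-time algorithm samples within total variation distance $1/2$ of the uniform distribution on them.*
3. *Let $h$ be the number of statements about non-adjacent nodes. If either task can be solved in randomized time $g(h)\,n^{O(1)}$ for a computable function $g$, then every problem in W[1] has a randomized fixed-parameter algorithm.*

## 6 DISCUSSION

Knowledge about edge orientations makes exact counting in a Markov equivalence class #P-complete. We have shown that exact uniform sampling and approximate counting remain tractable, for all graphs and any amount of such knowledge. The same holds for statements that exclude a causal relationship. Statements that require a causal relationship, without specifying its edges, make both tasks intractable.

Our algorithms use a sampler for linear extensions as a black box, so they benefit from any improvement to such samplers. Conversely, linear extensions are the special case in which all nodes are adjacent.

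The polynomial bounds have high degree. We have not optimized them or implemented the methods, and exact methods may well be faster when the cliques are small. It would be useful to share path draws between overlapping cliques, which our algorithms treat separately.

# SUPPLEMENT

## A PRELIMINARIES

We use the following published results.

**Lemma A.1** (Dor and Tarsi, 1992; Meek, 1995; Andersson et al., 1997).

1. *Given a maximal PDAG $\mathcal G$, a member of $[\mathcal G]$ and its CPDAG can be computed in polynomial time. Given further required edge orientations, one can in polynomial time either compute the maximal PDAG of the members of $[\mathcal G]$ that contain them, or report that there are none.*
2. *The components formed by the undirected edges of a CPDAG $\mathcal C$ are chordal induced subgraphs of $\mathcal C$. The members of $[\mathcal C]$ are exactly the graphs obtained by giving each component an acyclic orientation without unshielded colliders.*
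3. *Every undirected chordal graph is a CPDAG.*

**Lemma A.2** (see Blair and Peyton, 1993). *A connected chordal graph on $m$ nodes has at most $m$ maximal cliques, and they can be listed in polynomial time. They are the vertices of a tree, called a clique tree, in which the cliques containing any given node form a subtree.*

**Lemma A.3** (Huber, 2006). *An exactly uniform linear extension of a partial order on $m\ge2$ elements can be sampled in $O(m^3\log m)$ expected steps.*

**Lemma A.4** (Fellows et al., 2009). *Given a graph whose vertices are partitioned into $\kappa$ classes, deciding whether it has a clique with one vertex in each class is NP-complete, and W[1]-hard with parameter $\kappa$.*

We also use that an event of rational probability can be simulated exactly, by comparing fair bits with the binary expansion of the probability. This takes at most two bits on average.

## B PROOFS FOR SECTION 3

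Decomposing orientations by an initial maximal clique is the idea of Wienöbst et al. (2021), which Sharma (2023) applies with background knowledge. Lemmas 3.3 and 3.8 are counterparts of their results. We phrase them with blocks, in the manner of Bouchitté and Todinca (2001), and give full proofs. Dividing the weight of an object among its descriptions goes back to Karp et al. (1989). The new ingredient is the choice of weights in Definition 3.4.

**Proof of Theorem 3.6.** By Lemma 3.5(2),
$$N(\mathbf B)=\sum_{\mathcal D\in\Omega(\mathbf B)}\ \sum_{p:\ \mathcal D\text{ starts with }p}w_{\mathbf B}(p).$$
Exchange the two sums, and use Lemma 3.3 to count the orientations that start with each $p$. This gives (2). ∎

**Proof of Lemma 3.3.** An orientation starts with $p$ exactly if it orients $\mathbf Q$ in the order $p$ and directs all edges between $\mathbf Q$ and $\mathbf B\setminus\mathbf Q$ out of $\mathbf Q$. These directions agree with $\mathcal G$ if and only if $p$ is b-possibly causal and $\mathbf Q$ is admissible. Suppose that they do.

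Every remaining edge of $\mathcal U[\mathbf B]$ lies inside one $\mathbf B'\in\mathrm{Comp}(\mathbf B,\mathbf Q)$. No directed cycle can meet $\mathbf Q$, so the orientation is acyclic if and only if all its restrictions are. The extended parent set of a node in $\mathbf Q$ lies in the clique $\mathbf Q\cup\partial\mathbf B$.

For $V\in\mathbf B'$, the extended parent set consists of the parents of $V$ in $\mathbf B'$ and all neighbors of $V$ outside $\mathbf B'$. This is true whether it is formed with respect to $\mathbf B$ or to $\mathbf B'$. Hence, the orientation is in $\Omega(\mathbf B)$ if and only if each restriction is in the corresponding $\Omega(\mathbf B')$. ∎

The proof of Lemma 3.5 needs the following standard consequence of the absence of unshielded colliders.

**Lemma B.1.** *Let $\mathbf B$ be a block and $\mathcal D\in\Omega(\mathbf B)$. Then $\mathcal D$ has a unique source $R$, and $R$ is adjacent to every node in $\partial\mathbf B$. Every component $\mathbf B'$ of $\mathbf B\setminus\{R\}$ is a block, and $\mathcal D[\mathbf B']\in\Omega(\mathbf B')$.*

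**Proof.** Let $R$ be a source. A shortest path in $\mathcal U[\mathbf B]$ from $R$ to another node is unshielded, and its first edge points out of $R$. Since $\mathcal D$ has no unshielded collider, the path is causal. Hence, there is no other source.

Let $S\in\partial\mathbf B$. Take a shortest path $R=V_0\to\dots\to V_j$ in $\mathcal U[\mathbf B]$ from $R$ to a neighbor of $S$. If $j\ge1$, then $S$ and $V_{j-1}$ both lie in the extended parent set of $V_j$. They are then adjacent, which contradicts the choice of the path. So $R$ is adjacent to $S$.

Finally, $\partial\mathbf B'$ is contained in the clique $\partial\mathbf B\cup\{R\}$. Since $R$ is a source, the nodes of $\mathbf B'$ have the same extended parent sets with respect to $\mathbf B$ and $\mathbf B'$. ∎

**Proof of Lemma 3.5.** (1) By induction on $i$, the set $\mathbf B_i$ contains $V_{i+1},\dots,V_q$ and
$$\partial\mathbf B_i=\partial\mathbf B\cup\{V_1,\dots,V_i\}.$$
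Indeed, $V_{i+1},\dots,V_q$ are pairwise adjacent, the boundary of $\mathbf B_i$ lies in $\partial\mathbf B_{i-1}\cup\{V_i\}$, and $V_{i+1}$ is adjacent to every node of the latter set. Thus $\mathbf B_i$ is full, and $\mathbf B_i\subseteq\mathbf F_i\subseteq\mathbf B_{i-1}$. Therefore,
$$1\ge w_{\mathbf B}(p)\ge\prod_{i=1}^{q-1}\frac{|\mathbf B_i|}{|\mathbf B_{i-1}|}=\frac{|\mathbf B_{q-1}|}{|\mathbf B|}\ge\frac1n.$$

(2) Fix $\mathcal D$, and consider the following random process with $\mathbf B_0=\mathbf B$. At step $i$, let $V_i$ be the unique source of $\mathcal D[\mathbf B_{i-1}]$. If $\mathbf B_{i-1}\setminus\{V_i\}$ has no full component, stop and output $\langle V_1,\dots,V_i\rangle$. Otherwise, choose a full component $\mathbf B_i$ with probability proportional to its size.

By Lemma B.1, the process is well defined and $\mathcal D[\mathbf B_i]\in\Omega(\mathbf B_i)$ throughout. It stops because the blocks shrink. It suffices to show that its outputs are exactly the leading paths with which $\mathcal D$ starts, and that each such path $p$ has probability $w_{\mathbf B}(p)$.

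Suppose that the output is $p=\langle V_1,\dots,V_q\rangle$. Since only full components are chosen, $\partial\mathbf B_{i-1}=\partial\mathbf B\cup\{V_1,\dots,V_{i-1}\}$. By Lemma B.1, $V_i$ is adjacent to all these nodes. So $\mathbf K=\partial\mathbf B\cup\{V_1,\dots,V_q\}$ is a clique. A node outside $\mathbf K$ that is adjacent to all of $\mathbf K$ would be a neighbor of $V_q$, and would thus lie in $\mathbf B_{q-1}\setminus\{V_q\}$. Its component would be full, so the process would not have stopped. Hence, $\mathbf K$ is maximal and $p$ is a leading path.

For $j<i$, the node $V_j$ is the source of a block that contains $V_i$, so $V_j\to V_i$. All other neighbors of $V_i$ in $\mathbf B$ lie in $\mathbf B_{i-1}$, where $V_i$ is the source. So $\mathcal D$ starts with $p$.

Conversely, suppose that $\mathcal D$ starts with the leading path $p=\langle V_1,\dots,V_q\rangle$, and let the sets $\mathbf B_i$ be as in Definition 3.4. The parents of $V_i$ lie outside $\mathbf B_{i-1}$, so $V_i$ is the source of $\mathcal D[\mathbf B_{i-1}]$. The output therefore begins with $p$ exactly if the process chooses $\mathbf B_1,\dots,\mathbf B_{q-1}$. This has probability $w_{\mathbf B}(p)$.

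In that case, the process stops at step $q$. Otherwise, by Lemma B.1, the source of a full component of $\mathbf B_{q-1}\setminus\{V_q\}$ would be adjacent to all of the maximal clique $\partial\mathbf B\cup\{V_1,\dots,V_q\}$. ∎

**Proof of Lemma 3.8.** Consider a component of $\mathcal U$ with $m$ nodes, and fix a clique tree for it. Every other reachable block $\mathbf B$ inside it is a component left after deleting some maximal clique $\mathbf K$. In particular, $\partial\mathbf B\subseteq\mathbf K$.

Since $\mathbf B$ is connected, the maximal cliques that meet $\mathbf B$ form a subtree. This subtree does not contain $\mathbf K$. Let $\mathbf K_1$ be its clique closest to $\mathbf K$, and let $\mathbf K_2$ be the next clique on the way to $\mathbf K$.

Each node in $\partial\mathbf B$ lies in $\mathbf K$ and in a clique of the subtree. It therefore lies in $\mathbf K_1\cap\mathbf K_2$. Conversely, $\mathbf K_1\subseteq\mathbf B\cup\partial\mathbf B$ and $\mathbf K_2\cap\mathbf B=\emptyset$. Hence, $\partial\mathbf B=\mathbf K_1\cap\mathbf K_2$, and $\mathbf B$ is the component of $\mathbf V\setminus(\mathbf K_1\cap\mathbf K_2)$ that contains the non-empty set $\mathbf K_1\setminus\mathbf K_2$.

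Thus $\mathbf B$ is determined by an edge of the tree together with a direction. This gives at most $2(m-1)+1$ reachable blocks in the component, and at most $2n$ in total. By Lemma A.2, each has at most $n$ leading cliques, and these can be listed in polynomial time. ∎

## C PROOFS FOR SECTION 4

### C.1 PROOF OF THEOREM 4.3

**Proof of Theorem 4.3.** Condition on the reference paths, and let $x_i=\ell_i/k$. Since $Z$ is homogeneous of degree $n$, we have $\widehat N=Z(x)$. The $x_i$ are independent averages of $k$ geometric variables, so
$$\mathbb E x_i=\frac1{\theta_i},\qquad \mathbb E x_i^2=\frac{1+(1-\theta_i)/k}{\theta_i^2}\le\frac{1+1/k}{\theta_i^2}.$$
No variable is repeated within a term of (3). Hence, $\mathbb E\widehat N=Z(1/\theta)=|[\mathcal G]|$ by Lemma 4.2(1). Any two terms share at most $n$ variables, and all coefficients are positive. Expanding the square gives $\mathbb E\widehat N^2\le(1+1/k)^n|[\mathcal G]|^2$, so that
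$$\frac{\mathrm{Var}\,\widehat N}{|[\mathcal G]|^2}\le e^{\varepsilon^2/16}-1\le\frac{\varepsilon^2}{8}.$$
Chebyshev's inequality bounds the failure probability by $1/8$.

By Lemmas 3.8 and 4.2(2), the expected number of path draws is at most $2n^2+2kn^4$. Each weight can be computed in polynomial time. If there are $F$ flips in total, evaluating $Z(\ell)$ takes time polynomial in $n$ and $\log F$. Every fixed power of $\log F$ is $O(F)$, so the expected total time is polynomial.

For the FPRAS, abort a run after eight times this bound on its expected time, and return zero in that case. By Markov's inequality, a run now fails with probability at most $1/4$. The median of $O(1+\log(1/\delta))$ independent runs fails with probability at most $\delta$. ∎

**Proof of Lemma 4.2.** The first part uses the telescoping product of Jerrum et al. (1986).

(1) Fix a pair, number its coins $1,\dots,q$, and let $\mathbf Q_j=\{R_j,\dots,R_q\}$. The reference path is b-possibly causal, so $\mathcal G$ has no edge directed from $\mathbf Q_j$ into $R_j$. Hence, the members of $L(\mathbf Q_j)$ that begin with $R_j$ correspond bijectively to $L(\mathbf Q_{j+1})$. Writing $a=a(\mathbf B,\mathbf Q)$, we get
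$$\theta_j=\frac{|L(\mathbf Q_{j+1})|}{|L(\mathbf Q_j)|}\quad(j<q),\qquad \theta_q=\sum_{p\in L(\mathbf Q)}\frac{w_{\mathbf B}(p)}{a}\cdot\frac1{n\,w_{\mathbf B}(p)}=\frac{|L(\mathbf Q)|}{na}.$$
These numbers are positive, and their product is $1/(na)$. Expanding (1) and (2) now gives
$$|[\mathcal G]|=\sum_t\prod_{(\mathbf B,\mathbf Q)\in t}a(\mathbf B,\mathbf Q)=Z(1/\theta).$$

(2) Coin $j<q$ needs $1/\theta_j$ path draws per head on average. Given $R_1,\dots,R_{j-1}$, the node $R_j$ is distributed as the first node of a uniform member of $L(\mathbf Q_j)$, and $\theta_j$ is the probability of the value that it takes. So the conditional expectation of $1/\theta_j$ is the number of possible values, which is at most $n$.

Coin $q$ needs $|L(\mathbf Q)|/a$ path draws per flip and $na/|L(\mathbf Q)|$ flips per head on average. By Wald's identity, it needs $n$ path draws per head. Each of the at most $2n^2$ pairs has at most $n$ coins, which gives the bound.

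(3) For each reachable block, in order of increasing size, compute
$$Z_{\mathbf B}(x)=\sum_{\mathbf Q}\frac1n\prod_{i\text{ owned by }(\mathbf B,\mathbf Q)}x_i\prod_{\mathbf B'\in\mathrm{Comp}(\mathbf B,\mathbf Q)}Z_{\mathbf B'}(x).$$
Then $Z(x)$ is the product of $Z_{\mathbf B}(x)$ over the components of $\mathcal U$. A block has at most $n^n$ plans. So each value is at most $(n\max_ix_i)^n$ and has a denominator dividing $n^n$. Its bit length is therefore polynomial.

To sample from $P_x$, start at the components of $\mathcal U$. In each block, choose $\mathbf Q$ with probability proportional to its term, and continue independently in the members of $\mathrm{Comp}(\mathbf B,\mathbf Q)$. Blocks with $Z_{\mathbf B}(x)=0$ are never entered. ∎

### C.2 PROOF OF THEOREM 4.5

**Proof of Theorem 4.5.** Condition on the reference paths. By Lemma 4.4, the plan has distribution $P_{1/\theta}$. By Lemma 4.2(1) and Theorem 3.6, $Z_{\mathbf B}(1/\theta)=N(\mathbf B)$ for every reachable block. So the output has the same distribution as that of the following recursion, run independently in the components of $\mathcal U$. In a block $\mathbf B$, choose $\mathbf Q$ with probability
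$$\frac{a(\mathbf B,\mathbf Q)\prod_{\mathbf B'}N(\mathbf B')}{N(\mathbf B)},$$
make a weighted draw, and continue independently in the blocks $\mathbf B'\in\mathrm{Comp}(\mathbf B,\mathbf Q)$.

We show by induction on $|\mathbf B|$ that the result is uniform on $\Omega(\mathbf B)$. It lies in $\Omega(\mathbf B)$ by Lemma 3.3. Let $\mathcal D\in\Omega(\mathbf B)$ start with a path $p$ whose node set is $\mathbf Q$. The probability of choosing $p$ and obtaining $\mathcal D$ is
$$\frac{a(\mathbf B,\mathbf Q)\prod_{\mathbf B'}N(\mathbf B')}{N(\mathbf B)}\cdot\frac{w_{\mathbf B}(p)}{a(\mathbf B,\mathbf Q)}\cdot\prod_{\mathbf B'}\frac1{N(\mathbf B')}=\frac{w_{\mathbf B}(p)}{N(\mathbf B)}.$$
By Lemma 3.5(2), summing over $p$ gives $1/N(\mathbf B)$. The bijection behind (1) then gives a uniform member of $[\mathcal G]$.

Given the reference paths, whether a call of Algorithm 2 is made is independent of the flips within that call. By Lemmas 4.4 and 4.2(2), all calls together use at most $2e(n+1)n^4$ path draws in expectation. The reference paths and the final weighted draws add $O(n^2)$. Since $x_i\le u_i$ in step 4, the remaining time is bounded as in the proof of Theorem 4.3. ∎

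**Proof of Lemma 4.4.** Cancelling unknown constants with auxiliary variables is in the spirit of Møller et al. (2006). Steps 2, 3 and 5 are a form of the rejection coupling of Murdoch and Green (1998). Coupling from the past is used with coins of unknown bias by Morina et al. (2022). Here, the number of outcomes can be exponential, and we need a bound on the number of calls that depends neither on this number nor on $\theta$.

Define a Markov kernel $K$ on plans as follows. From $t$, generate $\ell$ and $u$ as in step 1, form $x$ as in step 4, and draw the next plan from $P_x$.

*The distribution $P_{1/\theta}$ is stationary for $K$.* For an integer $y\ge n$, let
$$g_i(y)=\Pr(\ell_i=y)=\binom{y-1}{n-1}\theta_i^n(1-\theta_i)^{y-n}.$$
Then
$$\Pr(u_i=y)=\binom yn\theta_i^{n+1}(1-\theta_i)^{y-n}=\frac{\theta_iy}{n}\,g_i(y).$$
If $t$ has distribution $P_{1/\theta}$, the joint probability of $(t,x)$ is therefore
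$$\frac{n^{-|t|}}{Z(1/\theta)}\prod_{i\in I(t)}\Big(\frac1{\theta_i}\cdot\frac{\theta_ix_i}{n}\Big)\prod_ig_i(x_i)=\Big(n^{-|t|}\prod_{i\in I(t)}x_i\Big)\cdot\frac{\prod_ig_i(x_i)}{n^nZ(1/\theta)}.$$
The last factor does not depend on $t$. So the conditional distribution of $t$ given $x$ is $P_x$, and redrawing from $P_x$ preserves the distribution of $t$.

*A call returns at step 3 with probability at least $1/e$.* Given $\ell$ and $u$, this probability is
$$\sum_sP_u(s)\prod_{i\in I(s)}\frac{\ell_i}{u_i}=\frac{Z(\ell)}{Z(u)}.$$
Given $u$, the first $n$ heads of coin $i$ occupy a uniform $n$-element subset of $\{1,\dots,u_i\}$, independently for different coins. The largest element of this subset is $\ell_i$. Hence,
$$\mathbb E(\ell_i\mid u)=\frac{n(u_i+1)}{n+1}\ge\frac n{n+1}\,u_i.$$
Every term of $Z$ contains exactly $n$ distinct variables, so
$$\mathbb E(Z(\ell)\mid u)\ge\Big(\frac n{n+1}\Big)^nZ(u)\ge\frac{Z(u)}e.$$
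Thus the recursion terminates with probability one, after at most $e$ calls on average. Let $\nu$ be the distribution of its output.

*The distribution $\nu$ is stationary for $K$.* Replace the result of the recursive call by a fixed plan $t$, and condition on $\ell$ and $u$. We have $\alpha\le\beta\le1$, and step 5 is reached only if $\alpha<1$. Steps 3 and 5 together accept the proposal $s$ with probability $\beta$. So a given plan $s$ is proposed and accepted with probability
$$P_u(s)\prod_{i\in I(s)}\frac{x_i}{u_i}=\frac{Z(x)}{Z(u)}P_x(s).$$
With the remaining probability $1-Z(x)/Z(u)$, the output is a fresh draw from $P_x$. The output therefore has conditional distribution $P_x$, and unconditional distribution $K(t,\cdot)$.

In the actual algorithm, we may regard $t$ as drawn from $\nu$ in advance, independently of the caller, and ignored if the caller returns at step 3. Hence, $\nu=\nu K$.

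*The two distributions coincide.* A return at step 3 does not depend on $t$. So all rows of $K$ share a common part of mass at least $1/e$. In total variation distance,
$$\|\nu-P_{1/\theta}\|=\|\nu K-P_{1/\theta}K\|\le(1-1/e)\,\|\nu-P_{1/\theta}\|.$$
It follows that $\nu=P_{1/\theta}$. ∎

## D PROOFS FOR SECTION 5

**Proof of Lemma 5.1.** The argument follows Lemmas 3.5 and 3.6 of Perković et al. (2017).

Suppose that $X$ causes $Y$ in $\mathcal D$, and take a shortest causal path $X=V_0\to\dots\to V_k=Y$. By acyclicity, an edge between $V_{i-1}$ and $V_{i+1}$ would point forwards and shorten the path. So the path is unshielded. None of its edges is reversed in $\mathcal G$. Hence, $V_1\in\mathbf W(X,Y)$.

Conversely, let $V_0,\dots,V_k$ be a sequence as in the definition of $\mathbf W(X,Y)$, with $V_0\to V_1$ in $\mathcal D$. Suppose that $V_{i-1}\to V_i$ is in $\mathcal D$, where $i<k$. An edge $V_i\leftarrow V_{i+1}$ would create an unshielded collider in $\mathcal D$. This collider would also be in $\mathcal G$, contrary to the definition of the sequence. By induction, all edges point forwards in $\mathcal D$, so $X$ causes $Y$. ∎

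**Proof of Theorem 5.2.** By Lemma 5.1, "$X$ does not cause $Y$" is equivalent to requiring $W\to X$ for all $W\in\mathbf W(X,Y)$. For a statement "$X$ causes $Y$", list $\mathbf W(X,Y)$ as $W_1,\dots,W_m$. The statement is the disjoint union of $m\le n$ cases, where case $j$ requires $X\to W_j$ and $W_i\to X$ for all $i<j$.

Combine the cases of the $h$ statements and apply Lemma A.1(1) to each combination. This expresses the set of DAGs as a disjoint union of at most $n^h$ sets $[\mathcal G_j]$, each given by a maximal PDAG. The set is empty if no consistent combination remains. To count, add the estimates from Theorem 4.3, each with failure probability $\delta/n^h$.

To sample, construct separate coins for each $\mathcal G_j$, and let $t$ in (3) range over the disjoint union of their sets of plans. Each plan still has exactly $n$ coins, so the proof of Lemma 4.4 applies unchanged. The resulting plan belongs to $\mathcal G_j$ with probability proportional to $|[\mathcal G_j]|$. Given $j$, it yields a uniform member of $[\mathcal G_j]$ as in Theorem 4.5. The expected work is $n^{h+O(1)}$. ∎

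**Proof of Corollary 5.3.** Estimate the numerator and the denominator, each with relative error $\varepsilon/3$ and failure probability $\delta/2$. The first numerator is covered by Theorem 5.2 with $h=1$. Prescribing parent sets amounts to prescribing edge orientations, so the second is covered by Lemma A.1(1) and Theorem 4.3. ∎

**Proof of Theorem 5.4.** We reduce from the problem in Lemma A.4. Let its graph have $v$ vertices, $r$ edges and $\kappa\ge2$ classes. We may assume that $v>\kappa$, that no edge lies inside a class, and that any two classes are joined by an edge. Let $\lambda\ge\max(r,4)$ be an integer, to be chosen below, and let $M=\lambda v$.

*Construction.* Form an undirected clique $\mathbf K$ from

- a node $X$ and a set $\mathbf P$ of $M$ nodes,
- a set $\mathbf T_a$ of $\lambda$ nodes for each vertex $a$, and
- a node $E_{ab}$ for each edge $ab$.

For any two classes $i<j$, add a node $Y_{ij}$ that is adjacent exactly to the nodes $E_{ab}$ whose edges join these classes. The nodes split into a clique and an independent set, so the graph is chordal. It is therefore a CPDAG. It has $n=2M+1+r+\binom\kappa2\le5\lambda v$ nodes.

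We require that every node of $\mathbf P$ causes $X$, that $E_{ab}$ causes every node of $\mathbf T_a\cup\mathbf T_b$, and that every neighbor of $Y_{ij}$ causes $Y_{ij}$. These statements concern adjacent nodes, so they orient edges. Finally, we add the $h=\binom\kappa2$ statements that $X$ causes $Y_{ij}$.

Each $Y_{ij}$ has no children, and its parents form a clique. So the DAGs that satisfy the statements correspond bijectively to the orderings of $\mathbf K$ in which

1. all of $\mathbf P$ precedes $X$,
2. each $E_{ab}$ precedes all of $\mathbf T_a\cup\mathbf T_b$, and
3. for any two classes, some $E_{ab}$ whose edge joins them follows $X$.

Call these orderings *valid*. One exists: list $\mathbf P$, then $X$, then all $E_{ab}$, and then the rest. So the statements are consistent.

*Counting orderings.* Let $\mathbf K'$ be $\mathbf K$ without the nodes $E_{ab}$. Fix $j$ nodes in $\bigcup_a\mathbf T_a$, where $0\le j\le M$. The number of orderings of $\mathbf K'$ in which $\mathbf P$ precedes $X$ and these $j$ nodes follow $X$ is
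$$f(j)=(2M+1)!\,\frac{M!\,j!}{(M+j+1)!}.$$
For $j<M$, we have $f(j+1)/f(j)=(j+1)/(M+j+2)\le1/2$.

Suppose that there is a clique with one vertex in each class. Take any of the $f(\kappa\lambda)$ orderings of $\mathbf K'$ in which $\mathbf P$ precedes $X$ and the sets $\mathbf T_a$ of the clique vertices follow $X$. Insert the nodes of the clique edges directly after $X$, and all other nodes $E_{ab}$ at the front. This gives at least $f(\kappa\lambda)$ valid orderings.

Now consider any instance. Call a valid ordering *bad* if the edges whose nodes follow $X$ cover more than $\kappa$ vertices. If a valid ordering is not bad, then by condition 3 these edges form a clique with one vertex in each class.

In a bad ordering, condition 2 forces at least $\kappa+1$ of the sets $\mathbf T_a$ to follow $X$. There are at most $2^v$ choices of $\kappa+1$ sets, and at most $n^r$ ways to insert the nodes $E_{ab}$ into an ordering of $\mathbf K'$. Hence, the number of bad orderings is at most
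$$2^vn^rf((\kappa+1)\lambda)\le2^{v-\lambda}n^rf(\kappa\lambda).$$
Since $n\le5\lambda v$, we can choose $\lambda$ polynomial in $v+r$ such that
$$v+r\log_2n\le\lambda/2\qquad\text{and}\qquad n^{1-\gamma}\le\lambda/8.$$
Then there are at most $2^{-\lambda/2}f(\kappa\lambda)$ bad orderings.

*Conclusion.* If the required clique exists, an approximation within a factor $2^{n^{1-\gamma}}$ is at least $2^{-\lambda/8}f(\kappa\lambda)$. If it does not, every valid ordering is bad, and the approximation is at most $2^{-3\lambda/8}f(\kappa\lambda)$. Since $f(\kappa\lambda)$ can be computed in polynomial time, this proves (1).

If the clique exists, a uniform valid ordering is bad with probability at most $2^{-\lambda/2}\le1/4$. A sampler within total variation distance $1/2$ therefore reveals a clique with probability at least $1/4$, and this can be verified in polynomial time. This proves (2).

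The reduction takes polynomial time, and $h=\binom\kappa2$ depends only on $\kappa$. Together with the W[1]-hardness in Lemma A.4, this proves (3). ∎
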